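\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the Feigin-Foda-Welsh identities]
{The Feigin-Foda-Welsh identities from the $q$-Pascal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin, Foda and Welsh derived eight families of Andrews-Gordon type
identities from the general fermionic formulas for Virasoro characters.
We prove all eight from the $q$-Pascal rule and the triple and quintuple
product identities. A single summation formula covers every family, and
treats both parities of the summation variable at once. One family is
misprinted in the original. We prove a corrected form of it, and also the
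form that Bytsko conjectured.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Identities and Virasoro characters}

For $g\ge1$, $1\le s\le g+1$ and $m\ge0$, put
\begin{equation}\label{F}
F_{g,s}(m)=\sum_{N_1\ge\cdots\ge N_{g-1}\ge0}
\frac{q^{\sum_{j=1}^{g-1}N_j(N_j+m)+\sum_{j=s}^{g-1}N_j}}
{(q)_{N_1-N_2}\cdots(q)_{N_{g-2}-N_{g-1}}(q)_{N_{g-1}}},
\end{equation}
with $F_{1,s}(m)=1$. We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and
$(q)_n=(q;q)_n$, and $(a,b,\ldots;q)_n$ for $(a;q)_n(b;q)_n\cdots$.
The Andrews-Gordon identities \cite{andrews74,gordon} state that, for $s\le g$,
\[
F_{g,s}(0)=\frac{(q^s,q^{2g+1-s},q^{2g+1};q^{2g+1})_\infty}{(q)_\infty}.
\]
This series is the case $(p,p',t)=(2,2g+1,1)$ of the normalised character
\begin{equation}\label{boson}
\chi^{p,p'}_{t,s}=\frac1{(q)_\infty}\sum_{\lambda\in\Z}
\bigl(q^{\lambda^2pp'+\lambda(p't-ps)}-q^{(\lambda p+t)(\lambda p'+s)}\bigr)
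\end{equation}
of the Virasoro minimal model $M(p,p')$.

\subsection{Combinations of Virasoro characters}

For $p\in\{3,4\}$, Bytsko and Fring \cite{bytfri} showed that
$\chi^{p,p'}_{1,s}+q^{(p-2)(p'-2s)/4}\chi^{p,p'}_{p-1,s}$ equals the product
$\Pi_p(p',s)$, where
\begin{align*}
\Pi_3(p',s)&=
\frac{(-q^{\frac{p'}4-\frac s2},-q^{\frac{p'}4+\frac s2},q^{\frac{p'}2};
q^{\frac{p'}2})_\infty\,(q^s,q^{p'-s};q^{p'})_\infty}{(q)_\infty},\\
\Pi_4(p',s)&=
\frac{(-q^{\frac{p'}2-s},-q^{\frac{p'}2},-q^{\frac{p'}2+s},
q^s,q^{p'-s},q^{p'};q^{p'})_\infty}{(q)_\infty}.
\end{align*}
Bytsko \cite{bytsko} then conjectured expressions for $\Pi_3$ as weighted sums
of $F_{g,s}(m)$ over $m$. Feigin, Foda and Welsh \cite{ffw} proved these and
found analogues for $\Pi_4$. Their argument specialises and combines the
fermionic character formulas of Welsh's memoir \cite{welsh}, which rest on an
extensive theory of weighted lattice paths. Jacob and Mathieu \cite{jm}
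interpret the $p=3$ sums through a quasi-particle basis. We know of no proof of
the whole list other than that in \cite{ffw}.

\subsection{Bailey chains}

Bytsko suggested that Bailey pairs should prove his conjectures, and our
ingredients do come from that theory. Lemma~\ref{move}(i) is the limiting form
of Bailey's lemma, which was iterated by Andrews \cite{andrews84} and Paule
\cite{paule}; see also Bressoud \cite{bressoud}. Lemma~\ref{move}(ii) replaces
the Bailey lattice \cite{aab}. Such replacements appear in \cite{paule},
\cite[\S3]{asw} and \cite{djk}, and the closest to ours is
\cite[Proposition~4.1]{bis}. The evaluations in Lemmas~\ref{seed3}
and~\ref{seed4} are forms of Bailey pairs of Rogers \cite{rogers}, in Slater's
groups A and G \cite{slater}. The first is Schur's polynomial version of the
pentagonal number theorem \cite{schur}, and the use of recurrences to prove
such identities is also his. Bailey chains were applied to some of the $p=3$
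characters in \cite{andrews84,fq}, and related multisums with quintuple product
sides are derived in \cite{ms,kr}.

\subsection{The present proof}

Our contribution is an arrangement of these ideas in which very little has to
be proved or quoted. We attach to a function $f(r)$ on $\Z$ a finite sum
$\br{f}_m$. A factor $q^{m^2/4}$ can be moved inside this bracket, where it
becomes $q^{r^2/4}$. If $f$ has one simple symmetry, so can a factor $q^{m/2}$.
These two moves reduce each multisum to a theta series. The brackets from which
we start satisfy first order recurrences.

There is no Bailey parameter to change, no table of Bailey pairs to consult,
and no character theory. Besides the $q$-Pascal rule, we assume only the triple
and quintuple product identities, which \cite{ffw} also needs.

\section{Andrews-Gordon type identities}\label{results}

The four theorems below contain Theorems 2.1--2.8 of \cite{ffw}, in the
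numbering of the arXiv version. They are identities of formal series in
$q^{1/4}$. Both sides of each also converge for $|q|<1$.

\subsection{The identities for $p=3$}

The first theorem consists of Theorems 2.1 and 2.3 of \cite{ffw}.

\begin{Theorem}\label{T3}
For $g\ge1$ and $1\le s\le g+1$,
\begin{align}
\sum_{M\ge0}\frac{q^{\frac{g+1}4M^2+\frac{g-s}2M}}{(q)_M}\,F_{g,s}(M)
&=\Pi_3(3g+1,s),\label{3a}\\
\sum_{M\ge0}\frac{q^{\frac g4M^2+\frac{g+1-s}2M}}{(q)_M}\,F_{g,s}(M)
&=\Pi_3(3g+2,s).\label{3b}
\end{align}
\end{Theorem}

The second concerns the single characters $\chi^{3,2s}_{1,s}$. Identity
\eqref{ha} is Theorem 2.4 of \cite{ffw}. Identities \eqref{hb} and \eqref{hc}
are two versions of Theorem 2.2 there, as explained in Section~\ref{misprint}.

\begin{Theorem}\label{Th}
For $h\ge1$,
\begin{align}
\sum_{M\ge0}\frac{q^{\frac h2M(M+1)}}{(q)_M}\,F_{2h,h}(M)
&=\frac{(q^{3h+1};q^{3h+1})_\infty}{(q)_\infty},\label{ha}\\
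\sum_{M\ge0}\frac{q^{\frac{h+1}2M(M+1)}}{(q)_M}\,F_{2h+1,h+1}(M)
&=\frac{(q^{3h+2};q^{3h+2})_\infty}{(q)_\infty},\label{hb}
\end{align}
and
\begin{multline}\label{hc}
\sum_{\substack{N_1\ge\cdots\ge N_{2h}\ge0\\ M\ge0}}
\frac{q^{\sum_{j=1}^{2h}N_j(N_j+M)+\frac{h+1}2M(M+1)-M+(N_h+\cdots+N_{2h-1})}}
{(q)_{N_1-N_2}\cdots(q)_{N_{2h-1}-N_{2h}}(q)_{N_{2h}}(q)_M}\\
=\frac{(q^{3h+2};q^{3h+2})_\infty}{(q)_\infty}.
\end{multline}
\end{Theorem}

The four $W_3$ identities of \cite[\S2.3]{ffw} are \eqref{3b} with $g=4$ and
$s\in\{1,3,5\}$, and \eqref{ha} with $h=2$.

\subsection{The identities for $p=4$}

Theorem~\ref{T4} consists of Theorems 2.5 and 2.7 of \cite{ffw}, and
Theorem~\ref{T4odd} of Theorems 2.6 and 2.8.

\begin{Theorem}\label{T4}
For $g\ge1$ and $1\le s\le g+1$,
\begin{align}
\sum_{M\ge0}\frac{q^{(g+\frac12)M^2+(g-s)M}}{(q^{\frac12};q)_M(q^2;q^2)_M}\,
F_{g,s}(2M)&=\Pi_4(4g+1,s),\label{4a}\\
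\sum_{M\ge0}\frac{q^{gM^2+(g+1-s)M}}{(q^{\frac12};q)_M(q^2;q^2)_M}\,
F_{g,s}(2M)&=\Pi_4(4g+3,s).\label{4b}
\end{align}
\end{Theorem}

\begin{Theorem}\label{T4odd}
For $g\ge1$,
\begin{align}
\sum_{M\ge0}\frac{q^{(g+\frac12)M^2+gM}}{(q^{\frac12};q)_{M+1}(q^2;q^2)_M}\,
F_{g,g+1}(2M+1)&=\Pi_4(4g+1,2g),\label{4c}\\
\sum_{M\ge0}\frac{q^{gM(M+1)}}{(q^{\frac12};q)_{M+1}(q^2;q^2)_M}\,
F_{g,g+1}(2M+1)&=\Pi_4(4g+3,2g+1).\label{4d}
\end{align}
\end{Theorem}

\subsection{Two misprints}\label{misprint}

In the arXiv version of \cite{ffw}, Theorem 2.2 is \eqref{hc} with
$N_h+\cdots+N_{2h}$ in place of $N_h+\cdots+N_{2h-1}$. That statement is false.
For $h=1$ its left side is
\[
1+\frac q{1-q}+\frac{q^2}{1-q}+O(q^4)=1+q+2q^2+2q^3+O(q^4),
\]
whereas the coefficient of $q^3$ on the right is $3$. Identity \eqref{hc}
repairs it by changing one subscript, and \eqref{hb} is the identity that
Bytsko conjectured for the same product. Also, the $2m$ in Theorem 2.5 of
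\cite{ffw} is to be read as $2M$.

\section{Proofs of the identities}

We work with formal Laurent series in $q^{1/4}$, and set $1/(q)_n=0$ for $n<0$.

\subsection{A summation formula}

The Gaussian polynomials $\qb mk=(q)_m/\bigl((q)_k(q)_{m-k}\bigr)$ obey the
$q$-Pascal rule
\begin{equation}\label{pascal}
\qb{m+1}k=\qb mk+q^{m+1-k}\qb m{k-1}=\qb m{k-1}+q^k\qb mk .
\end{equation}
For a series-valued function $f$ on $\Z$ and $m\ge0$, define
\[
\br{f}_m=\sum_{k=0}^m\qb mk f(m-2k).
\]
Inside a bracket, $r$ always denotes the argument of the function. Since
$\qb mk=\qb m{m-k}$, we have $\br{f(-r)}_m=\br{f}_m$. In particular, the
bracket of an odd function vanishes. The two forms of \eqref{pascal} give
\begin{align}
\br{f}_{m+1}&=\br{f(r+1)}_m+q^{m/2}\br{q^{r/2}f(r-1)}_m,\label{P1}\\
\br{f}_{m+1}&=\br{f(r-1)}_m+q^{m/2}\br{q^{-r/2}f(r+1)}_m.\label{P2}
\end{align}
Call $f$ \emph{skew} if $q^{r/2}f(r-1)$ is an odd function of $r$.
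Multiplication by $q^{r(r+2)/4}$ preserves skewness, because it multiplies
$f(r-1)$ by the even function $q^{(r^2-1)/4}$.

\begin{Lemma}\label{move}
\textup{(i)} For every $f$,
\[
\sum_{0\le n\le m/2}\frac{q^{(m-2n)^2/4}}{(q)_n}\,
\frac{\br{f}_{m-2n}}{(q)_{m-2n}}=\frac{\br{q^{r^2/4}f}_m}{(q)_m}.
\]
\textup{(ii)} If $f$ is skew, then $q^{m/2}\br{f}_m=\br{q^{r/2}f}_m$.
\end{Lemma}

\begin{proof}
(i) Compare the coefficients of $f(b-a)$, where $a,b\ge0$ and $a+b=m$. As
$(m-2n)^2-(b-a)^2=4(a-n)(b-n)$, we need the limiting $q$-Vandermonde sum
\[
T(a,b):=\sum_{n=0}^a\qb an\frac{q^{(a-n)(b-n)}}{(q)_{b-n}}=\frac1{(q)_b}.
\]
This holds for $a=0$ and all $b\in\Z$. It follows for all $a$ by induction,
since \eqref{pascal} gives $T(a+1,b)=T(a,b-1)+q^bT(a,b)$.

(ii) Applying \eqref{P2} to the odd function $u(r)=q^{(r-1)/2}f(r-1)$ gives
$0=\br{u(r-1)}_m+q^{m/2}\br{f}_m$. Moreover
\[
\br{u(r-1)}_m=\br{u(-r-1)}_m=-\br{u(r+1)}_m=-\br{q^{r/2}f}_m.\qedhere
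\]
\end{proof}

\begin{Lemma}\label{main}
Let $g\ge1$ and $1\le s\le g+1$, and let the order in $q$ of $q^{|r|}f(r)$ be
bounded below. If $f$ is skew, or if $s=g+1$, then
\begin{equation}\label{sum}
\sum_{m\ge0}q^{\frac g4m^2+\frac{g+1-s}2m}\,F_{g,s}(m)\frac{\br{f}_m}{(q)_m}
=\frac1{(q)_\infty}\sum_{r\in\Z}q^{\frac g4r^2+\frac{g+1-s}2r}f(r).
\end{equation}
\end{Lemma}

\begin{proof}
Insert \eqref{F} on the left, and put $m_g=m$ and $m_j=m+2N_j$ for $1\le j<g$.
The exponent of $q$ becomes
\[
E=\tfrac14(m_1^2+\cdots+m_g^2)+\tfrac12(m_s+\cdots+m_g).
\]
Fix $m_0\ge0$. We claim that
\begin{multline}\label{finite}
\sum_{\substack{m_0\ge m_1\ge\cdots\ge m_g\ge0\\ m_j\equiv m_0\ (2)}}
\frac{q^E}{\prod_{j=1}^g(q)_{(m_{j-1}-m_j)/2}}\,\frac{\br{f}_{m_g}}{(q)_{m_g}}\\
=\sum_{r\equiv m_0\ (2)}
\frac{q^{\frac g4r^2+\frac{g+1-s}2r}f(r)}{(q)_{(m_0-r)/2}\,(q)_{(m_0+r)/2}}.
\end{multline}
Sum over $m_g,m_{g-1},\ldots,m_1$ in turn. For $j\ge s$, use
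Lemma~\ref{move}(ii) and then (i). This multiplies the function in the bracket
by $q^{r(r+2)/4}$, so it remains skew. For $j<s$, use (i) alone, which
multiplies it by $q^{r^2/4}$. The result is
$\br{q^{gr^2/4+(g+1-s)r/2}f}_{m_0}/(q)_{m_0}$, which is the right side of
\eqref{finite}.

Now let $m_0\to\infty$ through even and through odd integers, add the two
limits, and multiply by $(q)_\infty$. The limits may be taken termwise, because
the bound on $f$ makes the orders of the terms tend to infinity with $m_1$ and
$|r|$, uniformly in $m_0$.
\end{proof}

\subsection{The theta series}

Fix $p\in\{3,4\}$. For $k\in\Z$ put $\sigma(pk)=(-1)^k$ and
$\sigma(pk-2)=(-1)^{k+1}$, and put $\sigma(r)=0$ for all other $r$. Then
$\sigma(-2-r)=-\sigma(r)$ and $\sigma(p-2-r)=\sigma(r)$. For integers $p'$ and
$s$, define
\[
\theta_{p',s}(r)=\sigma(r)\,q^{\frac{p'}{4p}r(r+2)-\frac s2r}.
\]
The first symmetry of $\sigma$ shows that $\theta_{p',1}$ is skew. Using the
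second, and comparing exponents, we also have
\begin{align}
q^{\frac a4r^2+\frac b2r}\,\theta_{p',s}(r)&=\theta_{p'+ap,\,s+a-b}(r),
\label{shift}\\
\theta_{p',s}(p-2-r)&=q^{(p-2)(p'-2s)/4}\,\theta_{p',p'-s}(r).\label{flip}
\end{align}
For $p'>0$,
\begin{equation}\label{prod}
\sum_{r\in\Z}\theta_{p',s}(r)=(q)_\infty\,\Pi_p(p',s).
\end{equation}
For $p=3$, this is the quintuple product identity \cite[Ex.~5.6]{gr}
\[
\sum_{k\in\Z}(z^{3k}-z^{-3k-1})\,x^{k(3k+1)/2}
=(x,zx,1/z;x)_\infty\,(z^2x,x/z^2;x^2)_\infty
\]
at $x=q^{p'/2}$ and $z=-q^{s/2-p'/4}$, where the summand is
$\theta_{p',s}(-3k)+\theta_{p',s}(3k+1)$. For $p=4$, it is the triple product
identity \cite[(II.28)]{gr}
\[
\sum_{k\in\Z}(-z)^kx^{k(k-1)/2}=(z,x/z,x;x)_\infty
\]
at $x=-q^{p'/2}$ and $z=-q^{p'/2-s}$, where the summand is $\theta_{p',s}(2k)$.

Now let $c\in\{1,p-1\}$, and put
\[
X_m=\br{\theta_{c,1}}_m,\qquad Y_m=\br{\theta_{c,1}(r+1)}_m .
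\]
Since $\theta_{c,1}$ is skew, \eqref{P1} and Lemma~\ref{move}(ii) give
\begin{equation}\label{XY}
X_0=1,\qquad X_{m+1}=Y_m,\qquad \br{\theta_{c,0}}_m=q^{m/2}X_m .
\end{equation}
Taking $f=\theta_{c,1}$ in Lemma~\ref{main}, and using \eqref{shift} and
\eqref{prod}, we get
\begin{equation}\label{master}
\sum_{m\ge0}q^{\frac g4m^2+\frac{g+1-s}2m}\,F_{g,s}(m)\frac{X_m}{(q)_m}
=\Pi_p(pg+c,s).
\end{equation}
Theorems~\ref{T3} and~\ref{T4} are the four cases of \eqref{master}, as we now
see by evaluating $X_m$.

\subsection{The $p=3$ case}

\begin{Lemma}\label{seed3}
Let $p=3$. Then $X_m=1$ if $c=2$, and $X_m=q^{m(m-2)/4}$ if $c=1$.
\end{Lemma}

\begin{proof}
By \eqref{XY} and \eqref{flip},
\[
X_{m+1}=\br{\theta_{c,1}(1-r)}_m=q^{(c-2)/4}\br{\theta_{c,c-1}}_m .
\]
This is $X_m$ if $c=2$, and $q^{(2m-1)/4}X_m$ if $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Substitute Lemma~\ref{seed3} into \eqref{master}.
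\end{proof}

\subsection{The $p=4$ case}

Here $\sigma$ is supported on the even integers, so $X_m=0$ for odd $m$, and
$Y_m=0$ for even $m$.

\begin{Lemma}\label{seed4}
Let $p=4$. Then $X_{2M}=(-q^{1/2};q)_M$ if $c=3$, and
$X_{2M}=q^{M(M-2)/2}(-q^{1/2};q)_M$ if $c=1$.
\end{Lemma}

\begin{proof}
We expand $X_{m+2}=Y_{m+1}$, using \eqref{P2} if $c=3$ and \eqref{P1} if $c=1$.
In the bracket that contains $\theta_{c,1}(r+2)$, we replace $r$ by $-r$ and
apply \eqref{flip}. For $c=3$, this gives
\[
X_{m+2}=X_m+q^{m/2}\br{q^{r/2}\theta_{3,1}(2-r)}_m=(1+q^{(m+1)/2})X_m .
\]
For $c=1$, it gives
\begin{align*}
X_{m+2}&=\br{\theta_{1,1}(2-r)}_m+q^{m/2}\br{q^{r/2}\theta_{1,1}}_m\\
&=(q^{-1/2}+q^{m/2})\br{\theta_{1,0}}_m=q^{(m-1)/2}(1+q^{(m+1)/2})X_m.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Substitute Lemma~\ref{seed4} into \eqref{master}, and use
$(q)_{2M}=(-q^{1/2},q^{1/2};q)_M(q^2;q^2)_M$.
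\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4odd}]
Take $s=g+1$ and $f(r)=\theta_{c,1}(r+1)$ in Lemma~\ref{main}. By \eqref{shift},
\[
\sum_{r}q^{gr^2/4}f(r)=\sum_rq^{g(r-1)^2/4}\theta_{c,1}(r)
=q^{g/4}\sum_r\theta_{4g+c,\,2g+1}(r).
\]
Since $\br{f}_{2M+1}=Y_{2M+1}=X_{2M+2}$, cancelling $q^{g/4}$ leaves
\[
\sum_{M\ge0}q^{gM(M+1)}F_{g,g+1}(2M+1)\frac{X_{2M+2}}{(q)_{2M+1}}
=\Pi_4(4g+c,2g+1).
\]
Now use Lemma~\ref{seed4} and
$(q)_{2M+1}=(-q^{1/2},q^{1/2};q)_{M+1}(q^2;q^2)_M$. For $c=3$ we obtain
\eqref{4d}. For $c=1$ we obtain $q^{-1/2}$ times \eqref{4c}, because
$\Pi_4(4g+1,2g+1)=q^{-1/2}\Pi_4(4g+1,2g)$ by \eqref{flip} and \eqref{prod}.
\end{proof}

\subsection{The $p=3$, $p'=2s$ case}

For $e\in\{-1,1,2\}$, put
\[
\phi(r)=\theta_{2e,e}(r)=\sigma(r)\,q^{er(r-1)/6},
\qquad\text{so that}\quad\phi(1-r)=\phi(r).
\]
To obtain a skew function, we pass to partial sums. Let $\gamma$ be the odd
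function with $\gamma(r)=\phi(1)+\cdots+\phi(r)$ for $r\ge0$. By the symmetry
of $\phi$, we have $\gamma(r)-\gamma(r-1)=\phi(r)$ for all $r\in\Z$.

\begin{Lemma}\label{partial}
The function $\gamma(r+1)-\phi(r)$ is odd, and for $n\ge1$,
\[
\sum_{r\in\Z}q^{nr(r+1)/2}\,\gamma(r+1)=(q^{3n+e};q^{3n+e})_\infty .
\]
\end{Lemma}

\begin{proof}
The function equals $\gamma(r)+\phi(-r)-\phi(r)$, which is odd. In the sum,
replace $r$ by $r-1$ and pair $r$ with $1-r$. As
$\gamma(r)+\gamma(1-r)=\phi(r)$, we get $\sum_{r\ge1}\sigma(r)x^{r(r-1)/6}$ with
$x=q^{3n+e}$. This is Euler's pentagonal series for $(x;x)_\infty$, a case of
the triple product identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th}]
First let $e\in\{1,2\}$ and $f(r)=q^{-r/2}\gamma(r+1)$. This is skew, and
Lemmas~\ref{move}(ii) and~\ref{partial} give
$\br{f}_m=q^{-m/2}\br{\gamma(r+1)}_m=q^{-m/2}\br{\phi}_m$. So Lemma~\ref{main}
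with $(g,s)=(2h,h)$, and Lemma~\ref{partial} with $n=h$, yield
\begin{equation}\label{single}
\sum_{m\ge0}q^{\frac h2m(m+1)}F_{2h,h}(m)\frac{\br{\theta_{2e,e}}_m}{(q)_m}
=\frac{(q^{3h+e};q^{3h+e})_\infty}{(q)_\infty}.
\end{equation}
For $e=1$ the bracket is $1$ by Lemma~\ref{seed3}, which proves \eqref{ha}.
For $e=2$ we have $\theta_{4,2}=q^{r^2/4}\theta_{1,1}$, so Lemmas~\ref{move}(i)
and~\ref{seed3} give
\[
\frac{\br{\theta_{4,2}}_m}{(q)_m}
=\sum_{M+2N_{2h}=m}\frac{q^{M(M-1)/2}}{(q)_{N_{2h}}(q)_M}.
\]
Insert this into \eqref{single}, and write the summation variables of
$F_{2h,h}(m)$ as $N_j-N_{2h}$ for $1\le j<2h$. The result is \eqref{hc}.

Finally let $e=-1$ and $f(r)=q^{r^2/4}\gamma(r+1)$. This is skew, and its order
is at least $r^2/4-(r+1)^2/6$, which is bounded below. The function
$f-q^{r^2/4}\phi$ is odd by Lemma~\ref{partial}, and
$q^{r^2/4}\phi=\theta_{1,0}$. Hence $\br{f}_m=\br{\theta_{1,0}}_m=q^{m^2/4}$,
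by \eqref{XY} and Lemma~\ref{seed3}. Now Lemma~\ref{main} with
$(g,s)=(2h+1,h+1)$, and Lemma~\ref{partial} with $n=h+1$, yield \eqref{hb}.
\end{proof}

\section{Discussion}

Although characters play no part in the proof, they can be read off from it.
The terms of \eqref{prod} with $r\equiv0,-2\pmod{2p}$ are exactly those of
$(q)_\infty\chi^{p,p'}_{1,s}$ in \eqref{boson}. By \eqref{flip} and
$\chi^{p,p'}_{1,p'-s}=\chi^{p,p'}_{p-1,s}$, the other terms sum to
$(q)_\infty q^{(p-2)(p'-2s)/4}\chi^{p,p'}_{p-1,s}$. So our sums are the
fermionic expressions for these combinations.

For $p=3$, the two sets of terms are those with $r$ even and $r$ odd. Keeping
the two limits of \eqref{finite} apart therefore splits the left sides of
\eqref{3a} and \eqref{3b}, according to the parity of $M$, into the two
characters. Subtracting the limits gives the expressions with a sign $(-1)^M$
that Bytsko conjectured for the differences of these characters.

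\end{document}
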